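# One lemma for the unitary regularization of a cycle of linear mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeichuk proved that a regularizing decomposition of an arbitrarily oriented cycle of linear mappings can be computed in three steps using only unitary transformations. We give a short, self-contained proof for the same algorithm. Its cycle part and its chain part both follow from one lemma on choosing complementary subspaces. No canonical form or classification theorem is assumed.

## 1. The theorem

All spaces are finite-dimensional and complex. A *chain* consists of spaces $V_j$, indexed by an interval of integers, and a linear map $A_j$ between each pair of neighbours. Each map is either *forward*, $A_j:V_j\to V_{j+1}$, or *backward*, $A_j:V_{j+1}\to V_j$.

A *cycle* of length $t\ge2$ is the same with indices modulo $t$. We index it by all integers, with $V_{j+t}=V_j$ and $A_{j+t}=A_j$, so that it can also be read as a periodic chain. A *subchain* is a family of subspaces respected by the maps. A *subcycle* is a subchain of period $t$. A cycle is *regular* if all its maps are bijective. Given bases, the *transpose* of a chain or cycle is obtained by transposing every matrix and reversing every arrow.

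Let $\mathbb L_{pq}$ be the chain with $\mathbb C$ at the vertices $p,\dots,q$, identity maps between them, and zero spaces elsewhere. The *push-down* $\mathbb P(C)$ of a finite chain $C$, oriented like the cycle, is the cycle with the space $\bigoplus_{j\equiv i\ (\mathrm{mod}\ t)}C_j$ at vertex $i$. Its maps are those of $C$, extended by zero beyond the ends. Push-down respects isomorphisms, direct sums and transposes.

The cycles $\mathbb G_{pq}=\mathbb P(\mathbb L_{pq})$ are called *strings*; we identify $\mathbb G_{pq}$ with $\mathbb G_{p+t,q+t}$. A *regularizing decomposition* of a cycle expresses it, up to isomorphism, as a direct sum of strings and one regular cycle.

Sergeichuk [S] gave two algorithms, which we describe in Sections 3–5. The *cycle algorithm* turns a cycle $\mathbb A$ into a finite chain $\mathbb A'$ and a cycle $\widetilde{\mathbb A}$. The *chain algorithm* turns a finite chain into a list of chains $\mathbb L_{pq}$.

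**Theorem** ([S, Theorem 6.1]). *Let $\mathbb A$ be a cycle of any orientation, given by matrices.*

1. *Apply the cycle algorithm to $\mathbb A$, obtaining $\mathbb A'$ and $\widetilde{\mathbb A}$.*
2. *Apply it to $\mathbb B=\widetilde{\mathbb A}^T$, obtaining $\mathbb B'$ and $\widetilde{\mathbb B}$.*
3. *Apply the chain algorithm to $\mathbb A'$ and to $\mathbb B'^T$.*

*These steps use only unitary transformations. We have $\mathbb A\simeq\mathbb P(\mathbb A')\oplus\widetilde{\mathbb A}$ and $\mathbb B\simeq\mathbb P(\mathbb B')\oplus\widetilde{\mathbb B}$. Each chain in step 3 is isomorphic to the direct sum of its list. If $\mathbb L_{p_1q_1},\dots,\mathbb L_{p_sq_s}$ is the combined list, then*

$$\mathbb A\simeq\mathbb G_{p_1q_1}\oplus\dots\oplus\mathbb G_{p_sq_s}\oplus\widetilde{\mathbb B}^T,\tag{1}$$

*and $\widetilde{\mathbb B}^T$ is regular.*

### Previous work

Chains were classified by Gabriel [G]. Cycles were classified by Nazarova [N] and by Donovan and Freislich [DF], extending Kronecker's theorem on matrix pencils. Van Dooren [VD] gave the unitary algorithm for pencils.

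The only proof of the full theorem that I know is the original one. For the cycle algorithm, it introduces quivers consisting of a cycle with a partly detached chain, a functor gluing the chain back, and a class of "triangular representations". It then proves three lemmas about them [S, §8]. The chain algorithm has a separate inductive proof [S, §7].

Other arguments cover parts of the theorem or special cases.

- Carlsson and de Silva [CS] decompose chains using flags of iterated images and preimages. The flags in Section 4 are their right-filtrations, and that section is close to their approach.
- For pencils, de Seguins Pazzis [SP, §4] gives a short existence proof. It uses towers of images and preimages, two independent downward inductions, transposition, and finally the Fitting and Jordan decompositions. Berger and Trenn [BT] also derive Kronecker's form from such towers, the Wong sequences.
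- Burghelea and Dey [BD] treat alternating cycles, and Futorny, Rybalkina and Sergeichuk [FRS] treat pencils. Their reduction procedures take the classification as known.

### What is new

The contribution is the proof. The cycle algorithm computes a single sequence of subspaces $F_j$. We regard this sequence as a subchain of its own shift $F_{j-t}$. Splitting the cycle then amounts to splitting a finite chain, and the lemma that does this also proves the chain algorithm.

The original proof justifies each discarded matrix block at the moment it is discarded, so it must show that all earlier reductions can be restored. We let the algorithm finish and then choose complements from right to left. No choice is ever revised. The lemma and two short applications replace §§7–8 of [S]. Even for pencils, this removes the successive corrections of complements in [SP] and its use of the Fitting and Jordan decompositions.

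The algorithms and the closing dimension count in Section 6 are Sergeichuk's.

## 2. The lemma

The *transport* of a subspace $X\subseteq V_j$ is the subspace of $V_{j+1}$ given by

$$R_jX=\begin{cases}\text{the image }A_jX&\text{if }A_j\text{ is forward},\\ \text{the preimage }A_j^{-1}X&\text{if }A_j\text{ is backward}.\end{cases}$$

Transport preserves inclusions. Call a family of subspaces $E_j$ *transported* if $E_{j+1}=R_jE_j$ throughout. A transported family is a subchain whose forward maps are onto.

**Lemma.** *Let $E\subseteq W$ be subchains of a chain with vertices $p,\dots,m$, and let $E$ be transported.*

*(a) There is a subchain $C$ with $W=E\oplus C$.*

*(b) If $W$ is also transported, then $C$ is a direct sum of chains $\mathbb L_{pq}$ with $p\le q\le m$. The multiplicity of $\mathbb L_{pq}$ is $\dim C_q-\dim C_{q+1}$, where $C_{m+1}=0$.*

*Proof.* (a) Take any complement $C_m$ of $E_m$ in $W_m$. Given $W_{j+1}=E_{j+1}\oplus C_{j+1}$, choose a complement $C_j$ of $E_j$ in $W_j$ as follows.

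- Let $A_j$ be forward. Since $E_{j+1}=A_jE_j$, for each $w\in W_j$ there is $e\in E_j$ with $A_j(w-e)\in C_{j+1}$. So $W_j=E_j+(W_j\cap A_j^{-1}C_{j+1})$. Choose $C_j$ inside the second term.
- Let $A_j$ be backward. Since $E_{j+1}=A_j^{-1}E_j$ meets $C_{j+1}$ in zero, $E_j$ meets $A_jC_{j+1}$ in zero. Choose $C_j$ containing $A_jC_{j+1}$.

In both cases $A_j$ respects $C$.

(b) The forward maps of $C$ are onto, because those of $W$ are. Its backward maps are injective, because $\ker A_j\subseteq E_{j+1}$. Choose a basis of $C_m$ and move to the left. Across a surjection, lift the basis and add a basis of the kernel. Across an injection, take the image of the basis and extend it to a basis. Each vector introduced at vertex $q$, together with its successive lifts and images at $q-1,\dots,p$, spans one summand $\mathbb L_{pq}$. ∎

## 3. The cycle algorithm

Given a cycle $\mathbb A$, transport the whole space $V_1$ repeatedly around it:

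$$F_j=V_j\quad(j\le1),\qquad F_{j+1}=R_jF_j\quad(j\ge1).$$

The $F_j$ form a subchain. Moreover $F_j\subseteq F_{j-t}$. This is trivial for $j\le t+1$, where $F_{j-t}$ is the whole space, and it follows for larger $j$ by transport.

By finite dimension, $F_m=F_{m-t}$ for some $m>t$. Transport then gives $F_j=F_{j-t}$ for all $j\ge m$. The algorithm returns

- the quotient chain $\mathbb A'$ with spaces $F_{j-t}/F_j$, for $1\le j\le m$;
- the subcycle $\widetilde{\mathbb A}$ whose space $\widetilde V_i$ is the final value of $F_i\supseteq F_{i+t}\supseteq\cdots$.

A larger $m$ only appends zero spaces to $\mathbb A'$.

**Proposition 1.** *We have $\mathbb A\simeq\mathbb P(\mathbb A')\oplus\widetilde{\mathbb A}$, and the forward maps of $\widetilde{\mathbb A}$ are onto.*

*Proof.* Apply part (a) of the lemma to $E_j=F_j$ and $W_j=F_{j-t}$, for $1\le j\le m$. It gives a subchain $C\simeq\mathbb A'$ with $F_{j-t}=C_j\oplus F_j$. Hence, for $1\le i\le t$,

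$$V_i=F_{i-t}=C_i\oplus F_i=C_i\oplus C_{i+t}\oplus F_{i+t}=\dots=\Big(\bigoplus_{j\equiv i}C_j\Big)\oplus\widetilde V_i .$$

Since $C_1=0$ and $C_m=0$, no map leads out of $C$ at either end. So the sums in parentheses form a subcycle isomorphic to $\mathbb P(C)$. The forward maps of $\widetilde{\mathbb A}$ are onto because it is transported. ∎

## 4. The chain algorithm

Let the chain have vertices $a,\dots,m$. At each vertex $j$ the algorithm builds a flag $0=X_0\subseteq\dots\subseteq X_r=V_j$. Its *layers* $X_i/X_{i-1}$, which may be zero, carry the labels $a,\dots,j$ in some order.

The first flag is $0\subseteq V_a$, with label $a$. The flag at $j+1$ is

$$\begin{aligned}0=R_jX_0\subseteq\dots\subseteq R_jX_r\subseteq V_{j+1}&\qquad\text{if }A_j\text{ is forward},\\ 0\subseteq R_jX_0\subseteq\dots\subseteq R_jX_r=V_{j+1}&\qquad\text{if }A_j\text{ is backward}.\end{aligned}$$

The layer $R_jX_i/R_jX_{i-1}$ keeps the label of $X_i/X_{i-1}$. The one extra layer, which is the cokernel or the kernel of $A_j$ respectively, gets the label $j+1$.

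Let $k_{pq}$ be the dimension of the layer labelled $p$ at vertex $q$, and put $k_{p,m+1}=0$. The algorithm lists $k_{pq}-k_{p,q+1}$ copies of $\mathbb L_{pq}$, for $a\le p\le q\le m$.

**Proposition 2.** *The chain is isomorphic to the direct sum of this list.*

*Proof.* The layers labelled $p$ have the form $W_j/E_j$, for $p\le j\le m$, with both $E$ and $W$ transported. The lemma gives $W=E\oplus C^p$, where $C^p$ is the sum of the listed chains that begin at $p$.

Extended by zero to the left, $C^p$ is a subchain of the whole chain: if $A_{p-1}$ is backward, then $C^p_p=\ker A_{p-1}$. At vertex $j$, the spaces $C^p_j$ supply one complement for each step of a flag from $0$ to $V_j$. Hence $V_j=\bigoplus_pC^p_j$. ∎

## 5. The algorithms in matrix form

We now check that unitary transformations suffice, and that these are the algorithms of [S]. The only operation needed is *compression*. Unitary row transformations reduce any matrix to linearly independent rows together with zero rows, and the same holds for columns.

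**Cycles.** Before step $j=1,2,\dots$, we hold the matrix of $A_j$ restricted to a map between $F_{j-t}$ and $F_{j+1-t}$. The last basis vectors of $F_{j-t}$ span $F_j$.

If $A_j$ is forward, compress the rows of the vertical strip belonging to $F_j$. If it is backward, compress the columns of the horizontal strip not belonging to $F_j$. This is a unitary change of basis in $F_{j+1-t}$, and it gives

$$\begin{bmatrix}N_j&0\\ *&T_j\end{bmatrix},\qquad\begin{array}{l}T_j\text{ with independent rows if }A_j\text{ is forward},\\ N_j\text{ with independent columns if }A_j\text{ is backward}.\end{array}$$

In either case, the last group of basis vectors of $F_{j+1-t}$ now spans $R_jF_j=F_{j+1}$. So $N_j$ is the matrix of the quotient map in $\mathbb A'$, and $T_j$ is the matrix of the restriction between $F_j$ and $F_{j+1}$. We store $N_j$, keep $T_j$ in the cycle, and discard $*$. This is step $j$ of [S, §5], where leading zero spaces of $\mathbb A'$ are omitted.

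The stopping rule in [S] gives the same output as ours. It stops after the first step $n\ge t$ at which the strip of the next matrix belonging to $F_{n+1-t}/F_{n+1}$ is zero. This happens at the latest when that strip is empty. When it happens,

- if $A_{n+1}$ is forward, then $A_{n+1}F_{n+1}=A_{n+1}F_{n+1-t}$;
- if $A_{n+1}$ is backward, then $A_{n+1}F_{n+2-t}\subseteq F_{n+1}$.

Either way $F_{n+2}=F_{n+2-t}$, so we may take $m=n+2$.

**Chains.** Suppose each $X_i$ is spanned by an initial segment of the basis of $V_j$. Cut $A_j$ into $r$ strips accordingly.

If $A_j$ is forward, compress the rows of the first strip, putting the zero rows last. Within those zero rows compress the second strip, and so on. The independent rows found in the first $i$ strips index a basis of $A_jX_i$.

If $A_j$ is backward, compress the columns of the last strip, putting the zero columns first. Within those zero columns compress the preceding strip, and so on. The columns still zero after strips $r,\dots,i+1$ index a basis of $A_j^{-1}X_i$.

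Thus a unitary change of basis in $V_{j+1}$ produces the next flag. This is the staircase reduction of [S, §4]. The numbers $k_i$ and $l_i$ there are the dimensions of the layer labelled $p_i$ before and after transport. The further transformations within strips made there do not change the flags.

## 6. Proof of the theorem

By Section 5, all three steps use only unitary transformations. Proposition 1 gives the stated splittings of $\mathbb A$ and $\mathbb B$. Transposing the second and substituting it in the first gives

$$\mathbb A\simeq\mathbb P(\mathbb A')\oplus\mathbb P(\mathbb B'^T)\oplus\widetilde{\mathbb B}^T.$$

Proposition 2 decomposes the two chains, and (1) follows.

The forward maps of $\widetilde{\mathbb A}$ are onto, so the backward maps of $\mathbb B$ are injective. They remain injective in the subcycle $\widetilde{\mathbb B}$, whose forward maps are onto by Proposition 1. Hence the dimension of $\widetilde{\mathbb B}$ never increases from a vertex $j$ to $j+1$. Going once around the cycle shows that all these dimensions are equal. Every map of $\widetilde{\mathbb B}$ is therefore bijective, and $\widetilde{\mathbb B}^T$ is regular. ∎

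**Remark.** As in [S], unitary transformations compute the summands in (1); the isomorphism itself need not be unitary. The complements in the lemma occur only in the proof and are never computed. With Gaussian elimination in place of compression, everything holds over any field.

## 7. Supplement: uniqueness

The proof of the theorem is complete. In [S], the uniqueness of (1) and the indecomposability of strings are quoted from the literature. We show that these known facts also follow directly from transport.

For a cycle and an integer $p$, put

$$(E_p,W_p)=\begin{cases}(\operatorname{im}A_{p-1},\,V_p)&\text{if }A_{p-1}\text{ is forward},\\ (0,\,\ker A_{p-1})&\text{if }A_{p-1}\text{ is backward}.\end{cases}$$

Transport both spaces to the right, and let $\kappa_{pq}=\dim W_q/E_q$ for $q\ge p$. Also let $U_j$ and $K_j$ be the values, for large $n$, of

$$R_{j-1}\cdots R_{j-n}V_{j-n}\qquad\text{and}\qquad R_{j-1}\cdots R_{j-n}0 .$$

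The first sequence decreases with $n$ and the second increases, so both stabilize. Their limits are periodic and transported, so they form subcycles $K\subseteq U$. Such stable subspaces are standard in the theory of linear relations; see [CB, §4].

**Proposition 3.** *In every regularizing decomposition, $\mathbb G_{pq}$ occurs $\kappa_{pq}-\kappa_{p,q+1}$ times, and the regular summand is isomorphic to $U/K$. Strings are indecomposable and not regular.*

*Proof.* The constructions respect isomorphisms and direct sums, so it suffices to evaluate them on each summand. For a regular cycle, all $\kappa_{pq}$ vanish, $U$ is the whole cycle, and $K=0$.

Let $e_a,\dots,e_b$ be the natural basis of $\mathbb G_{ab}$. Suppose $X\subseteq V_j$ is spanned by some of the $e_i$. Then $R_jX$ is spanned by their successors $e_{i+1}$ (the vector $e_b$ has none), together with $e_a$ if $A_j$ is backward and $a\equiv j+1$. So for two such subspaces $X\subseteq Y$, the basis vectors in $R_jY$ but not in $R_jX$ are the successors of those in $Y$ but not in $X$.

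After $b-a+1$ transports no such vectors remain, so $U=K$. The pair $(E_p,W_p)$ differs by the single vector $e_a$ if $p\equiv a$, and otherwise $E_p=W_p$. Thus $\kappa_{pq}=1$ if $p\equiv a$ and $q-p\le b-a$, and $\kappa_{pq}=0$ otherwise. This proves the first assertion.

In particular, a string has only one regularizing decomposition. If it were regular, it would have a second. If it were a sum of two nonzero cycles, applying the theorem to both would also give a second. ∎

## References

[BD] D. Burghelea and T. K. Dey, Topological persistence for circle-valued maps, *Discrete Comput. Geom.* 50 (2013), 69–98. arXiv:1104.5646.

[BT] T. Berger and S. Trenn, The quasi-Kronecker form for matrix pencils, *SIAM J. Matrix Anal. Appl.* 33 (2012), 336–368.

[CB] W. Crawley-Boevey, Classification of modules for infinite-dimensional string algebras, arXiv:1308.6410.

[CS] G. Carlsson and V. de Silva, Zigzag persistence, *Found. Comput. Math.* 10 (2010), 367–405.

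[DF] P. Donovan and M. R. Freislich, *The Representation Theory of Finite Graphs and Associated Algebras*, Carleton Math. Lecture Notes 5, 1973.

[FRS] V. Futorny, T. Rybalkina and V. V. Sergeichuk, Regularizing decompositions for matrix pencils and a topological classification of pairs of linear mappings, *Linear Algebra Appl.* 450 (2014), 121–137. Corrected version: arXiv:1403.2645.

[G] P. Gabriel, Unzerlegbare Darstellungen I, *Manuscripta Math.* 6 (1972), 71–103.

[N] L. A. Nazarova, Representations of quivers of infinite type, *Izv. Akad. Nauk SSSR Ser. Mat.* 37 (1973), 752–791.

[S] V. V. Sergeichuk, Computation of the canonical form for the matrices of chains and cycles of linear mappings, arXiv:0709.2470. Published version: *Linear Algebra Appl.* 376 (2004), 235–263.

[SP] C. de Seguins Pazzis, Invariance of simultaneous similarity and equivalence of matrices under extension of the ground field, arXiv:0902.4528.

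[VD] P. Van Dooren, The computation of Kronecker's canonical form of a singular pencil, *Linear Algebra Appl.* 27 (1979), 103–140.
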